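\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Products on the homotopy Leray spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\uHom}{\underline{Hom}}
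\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}

\begin{document}

\begin{abstract}
We prove that the homotopy Leray spectral sequence of a smooth morphism to a regular scheme, indexed by codimension in the base, is a spectral sequence of unital differential graded algebras. This holds integrally when the base is unramified and rationally when it is excellent; it fails for flat morphisms. In particular, Quillen's coniveau spectral sequence is multiplicative in these cases, independently of Gersten's conjecture. On the way, we construct the homotopy Leray spectral sequence integrally over any noetherian base of finite dimension and identify it with the niveau spectral sequence.
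\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Serre spectral sequence of a fibration $X\to B$ owes much of its usefulness to its products. If $B$ is a CW complex and $N^p$ is the group of cohomology classes on $X$ that vanish over the $(p-1)$-skeleton, then
\[
N^p\cdot N^q\subset N^{p+q},
\]
and every page is a unital differential graded algebra. The reason is that the diagonal of $B$ can be deformed to a cellular map. This paper is about the corresponding statement in motivic homotopy theory.

\medskip
For a morphism of schemes $f:X\to B$, one lets $N^p$ be the group of classes on $X$ that vanish over the complement of a closed subset of $B$ of codimension at least $p$. The associated spectral sequences were studied by Quillen \cite{Qui} and Bloch--Ogus \cite{BO} when $f$ is the identity, and by Rost \cite{Ros} for general $f$. Asok, D\'eglise and Nagel \cite{ADN} obtained a spectral sequence of this kind for a motivic spectrum $\E$ by truncating $f_*\E$ in the $\delta$-homotopy $t$-structure of \cite{Ayo,BD}. Their main theorem assumes a dimension function, a form of resolution of singularities, and a condition related to absolute purity. In practice one has to invert the characteristic or take rational coefficients. Our first step is to remove these assumptions. (See the notations and conventions for terminology; every scheme has a weak dimension function.)

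\begin{thmi}[see Theorem~\ref{thm:ss}]\label{thmi:ss}
Let $f:X\to B$ be any morphism of schemes, $\delta$ a weak dimension function on $B$, and $\E\in\SH(X)$. There is a strongly convergent spectral sequence
\[
E^2_{p,q}=A_p^\delta\big(B,H_q^\delta(f_*\E)\big)\Rightarrow H^{-p-q}(X,\E).
\]
\begin{itemize}
\item[i)] It is concentrated in the columns $\delta_-(B)\le p\le\delta(B)$.
\item[ii)] Its $E^2$-term is the homology of a Gersten complex built from the fibers of $f$.
\item[iii)] From $E^2$ on, it is isomorphic to the $\delta$-niveau spectral sequence of $f_*\E$.
\end{itemize}
\end{thmi}

Point iii) is announced in \cite[\S4.1]{ADN} and left for future work. When $f$ is the identity and the base is a perfect field, it is due to Bondarko \cite{Bon} and D\'eglise \cite{Deg}.

\medskip
Products are constructed in \cite[Theorem 3]{ADN}, for arbitrary $f$, under the normalization $\delta\ge0$. On a variety $B$ of dimension $d$, they express the inclusion $N^p\cdot N^q\subset N^{p+q-d}$ (Remark~\ref{rem:ADN}). Our main result removes the loss of $d$ when $f$ is smooth. Call a regular scheme \emph{unramified} if it admits a regular morphism to a connected regular scheme $S$ of dimension at most $1$, where either the morphism is smooth or the residue fields of $S$ are perfect. Every regular scheme over a field is unramified. So is every regular scheme flat over $\ZZ$ such that $p\notin\mathfrak m_x^2$ at each point $x$ of characteristic $p>0$.

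\begin{thmi}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{thmi:main}
Let $B$ be a regular scheme, $\delta=-\codim$, and $f:X\to B$ a smooth morphism. Let $\E$ be a motivic ring spectrum over $X$, and assume one of the following.
\begin{itemize}
\item[(U)] $B$ is unramified and $\E$ is the pullback of a ring spectrum over $S$, which satisfies purity at the closed points if $\dim S=1$.
\item[(Q)] $B$ is excellent, and $\E$ is rational and is a colimit of dualizable objects of $\SH(X)_\QQ$.
\end{itemize}
Then
\[
E_2^{p,q}=A^p_\delta\big(B,H^q_\delta(f_*\E)\big)\Rightarrow H^{p+q}(X,\E),\qquad 0\le p\le \dim B,
\]
is a spectral sequence of unital differential graded algebras converging to the cup product. In particular $N^p\cdot N^q\subset N^{p+q}$. If $\E$ is an $E_\infty$-ring (over $S$, in case \textup{(U)}), the spectral sequence comes from a filtered $E_\infty$-ring. It is contravariant for arbitrary commutative squares, with no flatness assumption.
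\end{thmi}

Smoothness cannot be weakened to flatness, even for a projective morphism from a smooth surface to $\PP^1$. Some condition on $\E$ is also necessary (Example~\ref{ex:sharp}). In mixed characteristic the theorem already has content for $f=\mathrm{id}$.

\begin{cori}[see Corollaries~\ref{cor:K} and~\ref{cor:Serre}]
Quillen's spectral sequence
\[
E_1^{p,q}=\bigoplus_{x\in B^{(p)}}K_{-p-q}(\kappa(x))\Rightarrow K_{-p-q}(B)
\]
is multiplicative from $E_2$ on if $B$ is an unramified regular scheme. It is so after tensoring with $\QQ$ if $B$ is any excellent regular scheme. Serre's vanishing theorem for intersection multiplicities extends to higher $K$-theory, up to torsion in the ramified case.
\end{cori}

The closest earlier results concern $f=\mathrm{id}$. When the Gersten complexes are resolutions, the coniveau spectral sequence agrees with the Zariski descent spectral sequence and is therefore multiplicative. This covers $K$-theory of regular schemes over a field \cite{Qui,Pan}. For smooth varieties one can also use deformation to the normal cone; see \cite{Ros,Gil}. For smooth schemes over a discrete valuation ring, \cite{GL} reduces Gersten's conjecture to the case of discrete valuation rings. In ramified mixed characteristic there are now counterexamples to it \cite{Fel,OAI}. On a general regular scheme, Gillet and Soul\'e \cite{GS} proved that the coniveau filtration on $K_0\otimes\QQ$ is multiplicative. We use no form of Gersten's conjecture.

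\medskip
The difficulty is that the tensor product of $\SH(B)$ is not right $t$-exact for $\delta=-\codim$. In case (U) we follow the idea of Serre's reduction to the diagonal \cite{Ser}, and treat all smooth families over $S$ at once. When $\dim S=1$, external products over $S$ still lose one degree along the closed fibers, and we correct this with a fracture square. In case (Q) we use instead the Verdier dual $\otimes^!$ of the tensor product, an operation familiar from the theory of $D$-modules. We do not prove an integral statement for ramified regular $B$; Remark~\ref{rem:open} says what is missing.

\medskip
Section~\ref{sec:ss} constructs the spectral sequence and Section~\ref{sec:products} its products. Section~\ref{sec:app} contains the applications and the counterexamples.

\section*{Notations and conventions}

\noindent\textbf{Geometry}.
Schemes are noetherian, separated and of finite dimension. Smooth morphisms have finite type. We put $\codim(x)=\dim\mathcal O_{B,x}$. A \emph{weak dimension function} on $B$ is a bounded function $\delta:B\to\ZZ$ such that $\delta(y)<\delta(x)$ whenever $y\neq x$ is a specialization of $x$. An example is $-\codim$.

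A \emph{point over $B$} is a point $x$ of a $B$-scheme $W$ of finite type. If $b$ is its image in $B$, we put $\delta(x)=\delta(b)+\trd(\kappa(x)/\kappa(b))$. By the dimension inequality \cite[5.6.5]{EGA}, this is a weak dimension function on $W$. Its maximum and minimum are $\delta(W)$ and $\delta_-(W)$. Note that $\dim\mathcal O_{W,x}\le\delta(W)-\delta(x)$.

\medskip\noindent\textbf{Motivic stable homotopy}.
We use the stable $\infty$-categories $\SH(B)$ with their six operations, localization and continuity \cite{Ayo,CD,Kha}. They are compactly generated, and $\otimes$, $f^*$, $f_\sharp$, $f_!$ preserve compact objects. We write $\map$ for mapping spectra and $\Map$ for mapping spaces, and put
\[
A\{r\}=A(r)[r],\qquad \Gamma(B,A)=\map(\un_B,A),\qquad H^n(B,A)=\pi_{-n}\Gamma(B,A).
\]
Sections with support in $Z$ are denoted by $\Gamma_Z$. All $t$-structures are indexed homologically. Thus a spectrum is $\ge n$ if its $\pi_m$ vanishes for $m<n$, and is $<n$ if its $\pi_m$ vanishes for $m\ge n$. The $t$-structure \emph{generated} by a set of objects is the one whose connective part is their closure under colimits and extensions \cite[1.4.4.11]{Lur}.

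\medskip\noindent\textbf{Filtrations}.
Filtered objects are functors on $\ZZ^\op$, with the Day convolution. A pairing of filtered spectra induces a pairing of spectral sequences satisfying the Leibniz rule (see \cite{Ant}). We will use the following standard fact.
\begin{itemize}
\item[(W)] Consider a presentably symmetric monoidal stable $\infty$-category with a $t$-structure whose connective part contains the unit and is stable under $\otimes$. Then $A\mapsto\tau_{\ge\bullet}A$ is lax symmetric monoidal, and $\tau_{\ge\bullet}A\to A$ is a monoidal transformation.
\end{itemize}
Indeed, the filtered objects whose $n$-th term is $\ge n$ for all $n$ form a coreflective symmetric monoidal subcategory, and $\tau_{\ge\bullet}A$ is the coreflection of the constant filtration.

\section{The spectral sequence over a general base}\label{sec:ss}

Section~\ref{subsec:fiber} shows that the $\delta$-homotopy $t$-structure is detected on points, with no assumption on the base or the coefficients. Section~\ref{subsec:towers} deduces Theorem~\ref{thmi:ss}, together with a local characterization of the underlying tower that is needed for products.

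\subsection{Fiber homology and the homotopy $t$-structure}\label{subsec:fiber}

\begin{num}\label{num:niveau}
Let $F$ be a Zariski sheaf of spectra on a scheme $W$ with a weak dimension function $\delta$. For $x\in W$ with closure $\bar x$, put
\[
\Gamma_xF=\varinjlim_{V\ni x}\Gamma_{\bar x\cap V}(V,F),\qquad
N_pF=\varinjlim_{\delta(Z)\le p}\Gamma_Z(W,F),
\]
where $V$ is open and $Z$ is closed. If $\delta(Z)\le p$, the points of $Z$ with $\delta=p$ are generic points of $Z$. Hence $N_\bullet F$ is a finite filtration of $F(W)$, the \emph{niveau filtration}, with
\begin{equation}\label{eq:niveau}
N_pF/N_{p-1}F\simeq\bigoplus_{\delta(x)=p}\Gamma_xF.
\end{equation}

Now fix $(B,\delta)$ and $A\in\SH(B)$. If $x$ is a point of a scheme $w:W\to B$ of finite type, we apply this to the sheaf $V\mapsto\Gamma(V,w^!A)$ and get
\[
\Gamma_xA=\varinjlim_V\map(v_!\un_V,A),
\]
where $v:V\to B$ runs over the non-empty open subsets of $\bar x$. This spectrum depends only on the morphism $\spec\kappa(x)\to B$, and it commutes with colimits in $A$. By \eqref{eq:niveau}, applied to smooth $B$-schemes, $A=0$ if $\Gamma_x(A\{r\})=0$ for all $x$ and $r$.

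As in \cite{BD}, the \emph{$\delta$-homotopy $t$-structure} on $\SH(B)$ is generated by the compact objects
\[
w_!\un_W\{r\}[\delta(W)],\qquad w:W\to B\text{ of finite type},\ r\in\ZZ.
\]
Its homology functors are denoted by $H_q^\delta$.
\end{num}

The only geometric input of this section is the following known estimate; compare \cite[\S4]{Dru}, where the argument is attributed to Morel.

\begin{lm}\label{lm:vanishing}
If $Y$ is a scheme of dimension at most $d$, then $\Gamma(Y,\un\{r\})\ge-d$ for all $r\in\ZZ$.
\end{lm}

\begin{proof}
By \cite[Proposition 3.1]{SS}, if $U$ is smooth over $Y$ and $F$ is a connective Nisnevich sheaf of spectra, then $[U_+,F[i]]=0$ for $i>\dim U$ in the $S^1$-stable motivic category over $Y$. In terms of that category,
\[
\pi_m\Gamma(Y,\un\{r\})=\varinjlim_a\big[(\PP^1)^{\wedge a},\mathbf G_m^{\wedge(a+r)}[a-m]\big].
\]
The source is a retract of $(\PP^1)^a_+$, and $(\PP^1_Y)^a$ has dimension at most $d+a$. So every term vanishes if $m<-d$.
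\end{proof}

The next statement is \cite[Theorem 3.3.1]{BD} for $\SH$, freed from its hypotheses. A rational version is in \cite[\S4]{DFJK}.

\begin{thm}\label{thm:t}
An object $A\in\SH(B)$ is $\ge0$ (resp.\ $<0$) if and only if $\Gamma_x(A\{r\})$ is $\ge\delta(x)$ (resp.\ $<\delta(x)$) for all points $x$ over $B$ and all $r\in\ZZ$. Consequently
\[
\Gamma_x(\tau_{\ge n}A)\simeq\tau_{\ge n+\delta(x)}\Gamma_xA,
\]
and $g^!$ is $t$-exact for every morphism $g$ of finite type.
\end{thm}

\begin{proof}
By definition, $A<0$ means that $\map(w_!\un_W,A\{r\})<\delta(W)$ for all $W$ and $r$. This implies the condition on points by passing to the colimit. The converse follows from \eqref{eq:niveau}.

Let $P(B)$ be the class of objects $A$ such that $\Gamma_x(A\{r\})\ge\delta(x)$ for all $x$ and $r$. It is stable under colimits, extensions and the twists $\{r\}$. We show in three steps that it contains the generators.

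First, $\un_W[\delta(W)]\in P(W)$. Any point over $W$ can be realized as a point $y$ of some $Y=\mathbf A^n_W$, and the exceptional pullback of $\un_W[\delta(W)]$ to $Y$ is $\un_Y\{n\}[\delta(Y)]$. Let $T=\spec\mathcal O_{Y,y}$ and $c=\dim T$. By continuity, $\Gamma_y(\un_Y\{r\})$ is the fiber of
\[
\Gamma(T,\un\{r\})\to\Gamma(T-\{y\},\un\{r\}).
\]
By Lemma~\ref{lm:vanishing} the source is $\ge-c$ and the target is $\ge1-c$. So the fiber is $\ge-c$, and we conclude because $\delta(Y)-c\ge\delta(y)$.

Second, $w_*P(W)\subset P(B)$ if $w:W\to B$ is proper. By base change and \eqref{eq:niveau}, $\Gamma_x(w_*A)$ has a finite filtration whose graded pieces are sums of spectra $\Gamma_yA$, for points $y$ of $W\times_B\spec\kappa(x)$. These points satisfy $\delta(y)\ge\delta(x)$.

Third, let $W$ be of finite type over $B$. Choose a compactification $\overline W$ in which $W$ is dense, with boundary $\partial$. Then $\delta(\overline W)=\delta(W)$ and $\delta(\partial)\le\delta(W)-1$. By localization, $w_!\un_W[\delta(W)]$ is an extension of the direct images of $\un_{\overline W}[\delta(W)]$ and $\un_\partial[\delta(W)-1]$. So it lies in $P(B)$.

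Thus every connective object lies in $P(B)$. Conversely, if $A\in P(B)$, then the cofiber $\tau_{<0}A$ of $\tau_{\ge0}A\to A$ lies in $P(B)$ and is negative. All its $\Gamma_x$ vanish, in every twist, so it is zero. The last two assertions follow at once.
\end{proof}

\subsection{Leray towers}\label{subsec:towers}

\begin{df}
Let $F$ be a Zariski sheaf of spectra on $(B,\delta)$. A \emph{Leray tower} on $F$ is a filtered sheaf $F_\bullet$ with a map $F_\bullet\to F$ such that $\Gamma_xF_n\to\Gamma_xF$ is an $(n+\delta(x))$-connective cover for all $x\in B$ and $n\in\ZZ$.
\end{df}

\begin{lm}\label{lm:dec}
If $F_\bullet$ is a Leray tower on $F$, then $F_\bullet(B)$ is canonically the d\'ecalage of $N_\bullet F$; in particular it depends only on $F$. Its spectral sequence is the niveau spectral sequence from $E^2$ on. The groups $\pi_mF_n(B)$ and $\pi_mN_{m-n}F$ have the same image in $\pi_mF(B)$.
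\end{lm}

\begin{proof}
A finite increasing filtration is $\ge n$ (resp.\ $<n$) in the Beilinson $t$-structure if and only if its $p$-th graded piece is $\ge n+p$ (resp.\ $<n+p$) for all $p$. By \eqref{eq:niveau}, $n\mapsto N_\bullet F_n$ is therefore the Whitehead tower of $N_\bullet F$ for that $t$-structure. The d\'ecalage is by definition the tower of underlying spectra, which is $F_\bullet(B)$. The $r$-th page of its spectral sequence is the $(r+1)$-st page for $N_\bullet F$, compatibly with differentials \cite[Theorem 1.1]{Ant}. Finally, \eqref{eq:niveau} shows that $\pi_mN_{m-n}F_n$ surjects onto both $\pi_mF_n(B)$ and $\pi_mN_{m-n}F$.
\end{proof}

The last step is the argument of \cite[Proposition 2]{ADN}.

\begin{thm}\label{thm:ss}
Let $f:X\to B$ be a morphism and $\E\in\SH(X)$. The tower $\Gamma(B,\tau_{\ge\bullet}f_*\E)$ gives a strongly convergent spectral sequence
\[
E^2_{p,q}=\pi_p\Gamma(B,H_q^\delta f_*\E)\Rightarrow\pi_{p+q}\Gamma(X,\E),
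\]
which agrees from $E^2$ on with the niveau spectral sequence of $f_*\E$. The group $E^2_{p,q}$ is the $p$-th homology $A_p^\delta(B,H_q^\delta f_*\E)$ of the Gersten complex
\[
\cdots\to\bigoplus_{x\in B,\ \delta(x)=p}\pi_{p+q}\Gamma_x(f_*\E)\to\bigoplus_{x\in B,\ \delta(x)=p-1}\pi_{p+q-1}\Gamma_x(f_*\E)\to\cdots
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:t}, $V\mapsto\Gamma(V,\tau_{\ge\bullet}f_*\E)$ is a Leray tower on $V\mapsto\Gamma(X_V,\E)$. Apply Lemma~\ref{lm:dec}; the Gersten complexes are the rows of the first page of the niveau spectral sequence. By \eqref{eq:niveau}, $\pi_m\Gamma(B,\tau_{\ge n}f_*\E)$ is zero for $n>m-\delta_-(B)$ and equals $\pi_m\Gamma(X,\E)$ for $n\le m-\delta(B)$. This gives the convergence.
\end{proof}

\begin{rem}
If $\E=\pi^!\E'$ for a morphism $\pi:X\to S$ of finite type, the abutment is the bivariant group $\E'_{p+q}(X/S)$. By base change the summands of the Gersten complex are the groups $\E'_{p+q}(X_x/S)$, as in \cite{ADN}.

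Other coefficient categories are covered as well. Let $\mathscr T$ be a motivic triangulated category with a motivic adjunction $\SH\leftrightarrows\mathscr T$. The right adjoint commutes with $f_*$ and $f^!$ and preserves cohomology groups. Applying it gives the spectral sequence for $\mathscr T$-spectra without the assumptions (T1)--(T4) of \cite{ADN}. Under those assumptions the right adjoint is $t$-exact, since both $t$-structures are detected by the same groups, and we recover the spectral sequence of \cite{ADN}.
\end{rem}

\section{Products}\label{sec:products}

The main theorem is stated in Section~\ref{subsec:statement}. Sections~\ref{subsec:families} and~\ref{subsec:fracture} prove it when $B$ is smooth over $S$, and Section~\ref{subsec:limit} passes to unramified schemes. Section~\ref{subsec:rational}, which treats the rational case, is independent of these three.

\subsection{The statement}\label{subsec:statement}

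\begin{num}\label{num:setting}
Let $B$ be a regular scheme, $\delta=-\codim$, and $f:X\to B$ a smooth morphism. We consider two situations, each with a category $\sE$ of coefficients and a class of \emph{admissible} objects.
\begin{itemize}
\item[(U)] We are given a regular morphism $B\to S$, with $S$ connected and regular of dimension at most $1$. Either this morphism is smooth or the residue fields of $S$ are perfect. We take $\sE=\SH(S)$. An object $\E$ is admissible if the canonical map $i_s^!\E\to i_s^*\E$ is zero for every point $i_s:s\to S$ of codimension $1$.
\item[(Q)] $B$ is excellent and $\sE=\SH(X)_\QQ$. An object is admissible if it lies in the localizing subcategory generated by the dualizable objects.
\end{itemize}
For $\E\in\sE$, let $\E_X$ be the associated object of $\SH(X)$, and let $F_\E$ be the sheaf $V\mapsto\Gamma(X_V,\E_X)$ on $B$. The cup product makes $\E\mapsto F_\E$ lax symmetric monoidal.
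\end{num}

\begin{ex}\label{ex:adm}
Admissibility is stable under shifts and twists. In case (U), every $\E$ is admissible if $S$ is the spectrum of a field. If $\dim S=1$, then $\E$ is admissible as soon as the purity maps $i_s^*\E(-1)[-2]\to i_s^!\E$ are invertible. Indeed, the composite of such a map with $i_s^!\E\to i_s^*\E$ is multiplication by the Euler class of the normal bundle \cite[\S3]{DJK}, and that bundle is trivial. This applies to $\KGL$ by \cite[13.6.3]{CD}. In case (Q), $\KGL_\QQ$ is admissible, being a sum of shifted twists of a direct summand of the unit \cite[\S\S14.2, 16.2]{CD}.
\end{ex}

\begin{thm}\label{thm:main}
In either situation of \ref{num:setting}, there is a lax symmetric monoidal functor $\E\mapsto\cL_\bullet(\E)$ from $\sE$ to filtered Zariski sheaves of spectra on $B$, with a monoidal transformation
\[
\cL_\bullet(\E)\to F_\E
\]
which is a Leray tower whenever $\E$ is admissible.

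Let $f':X'\to B'$ be a second morphism of the same type, and let $h:X'\to X$, $g:B'\to B$ satisfy $fh=gf'$. In case \textup{(U)} we work over the same $S$. Then $h^*:\Gamma(X,\E_X)\to\Gamma(X',h^*\E_X)$ lifts to a monoidal transformation between the global sections of these filtered sheaves.
\end{thm}

We use cohomological indices: $E_r^{p,q}=E^r_{-p,-q}$, $A^p_\delta=A_{-p}^\delta$ and $H^q_\delta=H_{-q}^\delta$.

\begin{cor}\label{cor:main}
A pairing $\E\otimes\E'\to\E''$ between admissible objects induces a pairing of homotopy Leray spectral sequences
\[
E_r^{p,q}(\E)\otimes E_r^{p',q'}(\E')\to E_r^{p+p',q+q'}(\E''),\qquad r\ge2,
\]
which satisfies the Leibniz rule and converges to the cup product. One has $N^p\cdot N^{p'}\subset N^{p+p'}$. If $\E$ is an admissible ring spectrum, the pages are unital differential graded algebras. If it is an $E_\infty$-ring, then $\Gamma(B,\tau_{\ge\bullet}f_*\E_X)$ is a filtered $E_\infty$-ring.
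\end{cor}

\begin{proof}
By Lemma~\ref{lm:dec}, $\cL_\bullet(\E)(B)$ is the tower of Theorem~\ref{thm:ss}, and $N^p\pi_m\Gamma(X,\E_X)$ is the image of $\pi_m\cL_{m+p}(\E)(B)$. A lax symmetric monoidal functor preserves pairings, rings and $E_\infty$-rings.
\end{proof}

\subsection{A category of smooth families}\label{subsec:families}

\begin{num}\label{num:S}
Fix a connected regular scheme $S$ of dimension at most $1$. Until the end of Section~\ref{subsec:fracture}, schemes have finite type over $S$ and products are taken over $S$. We write $p_Y$ for the structural map of $Y$ and put $\omega_Y=p_Y^!\un_S$. For a point $x$ over $S$ with image $s$, put
\[
\delta'(x)=\trd(\kappa(x)/\kappa(s)),\qquad\delta_S(x)=\delta'(x)-\codim(s).
\]
Call $x$ \emph{vertical} if $\codim(s)=1$ and \emph{horizontal} otherwise. Each $\SH(Y)$ is given the $\delta_S$-homotopy $t$-structure. If $Y$ is smooth of relative dimension $d$ over $S$, then $\delta_S=d-\codim$ on $Y$, and $\omega_Y$ is Zariski locally isomorphic to $\un\{d\}[d]$.
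\end{num}

\begin{num}\label{num:G}
The external product makes $Y\mapsto\SH(Y)$, $g\mapsto g_!$, a lax symmetric monoidal functor on $S$-schemes. Its unstraightening is a symmetric monoidal $\infty$-category $\sD$. The objects of $\sD$ are the pairs $(Y,C)$ with $C\in\SH(Y)$. A morphism $(Y',C')\to(Y,C)$ consists of $g:Y'\to Y$ and a map $g_!C'\to C$, and the tensor product is $(Y\times Y',C\boxtimes C')$. The cartesian morphisms are the $(Y',g^!C)\to(Y,C)$. By relative purity, those with $g$ smooth are stable under tensor products.

Let $\sF$ be the category of smooth morphisms $f:X\to B$ with $B$ smooth over $S$. Its morphisms are all commutative squares $(h,g)$, where $g$ is the map on bases. We give it the cartesian monoidal structure. Let $\sG$ be the full subcategory of $\Fun(\Delta^1,\sD)$ formed by the cartesian morphisms $(X,f^!C)\to(B,C)$ with $f\in\sF$ and $C$ compact. It is an essentially small symmetric monoidal subcategory. Writing its objects as $(f,C)$, we have
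\begin{equation}\label{eq:maps}
\Map_\sG\big((f',C'),(f,C)\big)=\coprod_{(h,g):f'\to f}\Map(C',g^!C).
\end{equation}

There are two symmetric monoidal functors
\[
\omega:\sF\to\sG,\quad f\mapsto(f,\omega_B),\qquad\qquad M:\sG\to\SH(S),\quad(f,C)\mapsto p_{X!}f^!C.
\]
The first is obtained by identifying $\sF$ with the category of composable cartesian morphisms $(X,\omega_X)\to(B,\omega_B)\to(S,\un_S)$ ending at the unit. The second is the source functor $\sG\to\sD$ followed by the left adjoint of the inclusion $\SH(S)\subset\sD$. That left adjoint is symmetric monoidal by the K\"unneth formula for $p_!$.

The composite $M\omega$ sends $f$ to $p_{X!}p_X^!\un_S$. As a symmetric monoidal functor, this is the usual $f\mapsto\Sigma^\infty X_+$. To see this, work in the symmetric monoidal $(\infty,2)$-category of kernels over $S$ \cite[\S4.1]{HM}. Every object there is self-dual; transposition exchanges $g_!$ with $g^*$ and is the identity on $\mathrm{End}(S)=\SH(S)$. For $X$ smooth, $p_{X!}$ has the right adjoint $p_X^!$ in this category, whose transpose is therefore the left adjoint $p_{X\sharp}$ of $p_X^*$. So transposition carries the diagram $X\mapsto p_{X!}p_X^!$ to the diagram $X\mapsto p_{X\sharp}p_X^*$.
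\end{num}

\begin{num}\label{num:C}
Let $\sC\subset\Fun(\sG^\op,\Sp)$ be the full subcategory of presheaves $G$ such that $G(f,-)$ is exact for each $f$. Thus
\[
G(f,C)=\map(C,G_f)\quad\text{for an object }G_f\in\SH(B).
\]
The subcategory $\sC$ is stable under limits and colimits, and the functors $G\mapsto G_f$ preserve these and are jointly conservative. Since $\boxtimes$ is exact in each variable, $\sC$ is stable under $G\mapsto G((f,C)\otimes-)$. It is therefore a symmetric monoidal localization of $\Fun(\sG^\op,\Sp)$ for the Day convolution. The resulting Yoneda functor $y:\sG\to\sC$ is symmetric monoidal.

Since $M$ is symmetric monoidal, we get an exact lax symmetric monoidal functor
\[
\Phi:\SH(S)\to\sC,\qquad\Phi(\E)(f,C)=\map(M(f,C),\E).
\]
One has $\Phi(\E)_f\simeq f_*\E_X\otimes\omega_B$. By \ref{num:G}, $\Phi(\E)\circ\omega$ is the presheaf $f\mapsto\Gamma(X,\E_X)$, compatibly with products.
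\end{num}

\begin{lm}\label{lm:tC}
There is a $t$-structure $t$ on $\sC$ for which all the functors $G\mapsto G_f$ are $t$-exact.
\end{lm}

\begin{proof}
Let $t$ be generated by the objects $y(f_0,C_0)$ with $C_0$ compact and connective. By adjunction, $G<0$ if and only if $G_f<0$ for all $f$. It remains to show that $y(f_0,C_0)_f$ is connective. By Theorem~\ref{thm:t}, this follows from the formula
\[
y(f_0,C_0)_f\simeq\bigoplus_{(h,g):f\to f_0}g^!C_0,
\]
which we now prove. View $\SH(B)$ as the category of exact presheaves of spectra on its compact objects. Let $R:\Fun(\sG^\op,\Sp)\to\SH(B)$ be restriction to the objects $(f,-)$, followed by the reflection onto exact presheaves. This functor preserves colimits, and $RG=G_f$ for $G\in\sC$. The reflection of $\Sigma^\infty_+\Map(-,A)$ is $A$: this is the Yoneda lemma if $A$ is compact, and follows by filtered colimits in general. So by \eqref{eq:maps}, $R$ sends the presheaf represented by $(f_0,C_0)$ to $\bigoplus g^!C_0$. This is exact in $C_0$, so $R$ inverts the maps that define the localization $\sC$. The formula follows.
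\end{proof}

We write $\tau$ for the truncations of $t$. By the \emph{fibers of $G$ at $x$} we mean the spectra $\Gamma_x(G_f\{r\})$, $r\in\ZZ$, where $f\in\sF$ and $x$ is a point over the base of $f$.

\subsection{Correction along the closed fibers}\label{subsec:fracture}

\begin{num}
If $W$ and $W'$ lie in the same closed fiber, then $\delta_S(W\times W')=\delta_S(W)+\delta_S(W')+1$, so (W) cannot be applied directly to $t$. Let $t'$ be the $t$-structure on $\sC$ generated by the objects
\[
y\big(f,w_!\un_W\{r\}[d]\big),
\]
where $w:W\to B$ has finite type, $r\in\ZZ$, and the fibers of $W\to S$ have dimension at most $d$. These generators include the unit and are stable under $\otimes$. So (W) applies to the truncations $\tau'$ of $t'$.
\end{num}

\begin{lm}\label{lm:tprime}
Let $G\in\sC$.
\begin{enumerate}
\item If the fibers of $G$ at all vertical points vanish, then $\tau'_{\ge n}G=\tau_{\ge n}G$.
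\item If the fibers of $G$ at all horizontal points vanish, then $\tau'_{\ge n}G=\tau_{\ge n+1}G$.
\end{enumerate}
\end{lm}

\begin{proof}
An object is $t'$-negative if and only if its fibers at every $x$ are $<\delta'(x)$. The proof is the same as in Theorem~\ref{thm:t}, because small open subsets of $\bar x$ have fibers of dimension at most $\delta'(x)$ over $S$.

We claim that an object $H$ whose fibers at every $x$ are $\ge\delta'(x)$ is $t'$-connective. Since $\delta_S\le\delta'$, the generators of $t'$ are $t$-connective. So the fibers of $\tau'_{\ge0}H$ at $x$ are $\ge\delta_S(x)\ge\delta'(x)-1$. Now $\tau'_{<0}H$ is an extension of $H$ and $(\tau'_{\ge0}H)[1]$, so its fibers are $\ge\delta'(x)$. They are also $<\delta'(x)$, hence zero. This proves the claim.

By Lemma~\ref{lm:tC} and Theorem~\ref{thm:t}, the fibers of $\tau_{\ge m}G$ at $x$ are the $(m+\delta_S(x))$-connective covers of those of $G$. Take $m=n$ in case (1) and $m=n+1$ in case (2). Then $m+\delta_S(x)=n+\delta'(x)$ wherever $G$ has a non-zero fiber. So for $t'$, the object $\tau_{\ge m}G$ is $\ge n$ and the object $\tau_{<m}G$ is $<n$.
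\end{proof}

\begin{prop}\label{prop:Fil}
There is a lax symmetric monoidal functor $\Fil_\bullet$ from $\SH(S)$ to filtered objects of $\sC$, with a monoidal transformation $\Fil_\bullet\E\to\Phi(\E)$ that identifies $\Fil_\bullet\E$ with $\tau_{\ge\bullet}\Phi(\E)$ when $\E$ is admissible.
\end{prop}

\begin{proof}
Let $s$ run over the points of $S$ of codimension $1$, and let $\Sigma$ run over the finite sets of such points, with open complements $j_\Sigma$. Put $Q(\E)=\prod_si_{s*}i_s^*\E$, and consider the square
\[
\begin{array}{ccc}
\E&\longrightarrow&\E_0:=\varinjlim_\Sigma j_{\Sigma*}j_\Sigma^*\E\\[2pt]
\downarrow&&\downarrow\\[2pt]
\E_1:=Q(\E)&\longrightarrow&\E_{01}:=\varinjlim_\Sigma Q(j_{\Sigma*}j_\Sigma^*\E).
\end{array}
\]
It is a square of lax symmetric monoidal functors of $\E$. The cofiber of $\E\to j_{\Sigma*}j_\Sigma^*\E$ is $\bigoplus_{s\in\Sigma}i_{s*}i_s^!\E[1]$, and $\mathrm{id}\to Q$ is invertible on this object. So the square is cartesian, and both rows have cofiber
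\[
K=\bigoplus_si_{s*}i_s^!\E[1].
\]
Define
\[
\Fil_n\E=\tau'_{\ge n}\Phi(\E_0)\times_{\tau'_{\ge n}\Phi(\E_{01})}\tau'_{\ge n}\Phi(\E_1).
\]
By (W), this is lax symmetric monoidal and maps monoidally to $\Phi(\E)$.

Assume that $\E$ is admissible. The only possibly non-zero components of the boundary map $K[-1]\to\E_1$ are the maps $i_{s*}i_s^!\E\to i_{s*}i_s^*\E$, and these vanish. So $\E_1\to\E_{01}\to K$ is a split cofiber sequence, and it remains one after applying the additive functor $\tau'_{\ge n}\Phi$. We obtain a fiber sequence
\[
\Fil_n\E\to\tau'_{\ge n}\Phi(\E_0)\to\tau'_{\ge n}\Phi(K),
\]
mapping to the fiber sequence $\Phi(\E)\to\Phi(\E_0)\to\Phi(K)$.

The fibers of $\Phi(-)$ at $x$ are filtered colimits of functors corepresented by twists of the compact objects $M(f,v_!\un_V)$, with $V$ open in $\bar x$. If $x$ lies over a point $s$ of codimension $1$, these objects are supported at $s$, so the fibers of $\Phi(\E_0)$ at $x$ vanish. If $x$ is horizontal, then for each $s$ these objects are killed by $i_s^*$ once $V$ is small, so the fibers of $\Phi(K)$ at $x$ vanish. By Lemma~\ref{lm:tprime}, $\Fil_n\E$ is the fiber of
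\[
\tau_{\ge n}\Phi(\E_0)\to\tau_{\ge n+1}\Phi(K),
\]
so it is $\ge n$ for $t$. The cofiber of $\Fil_n\E\to\Phi(\E)$ is the fiber of $\tau_{<n}\Phi(\E_0)\to\tau_{<n+1}\Phi(K)$, so it is $<n$ for $t$.
\end{proof}

\begin{num}\label{num:smooth}
\textit{Proof of Theorem~\ref{thm:main} for $B$ smooth over $S$}.--
Put
\[
L_\bullet(f,\E)=(\Fil_\bullet\E)(f,\omega_B).
\]
Restriction along $\omega$ is lax symmetric monoidal. Since $\sF$ is cartesian monoidal, the Day convolution of presheaves on $\sF$ is the pointwise tensor product. So $L_\bullet$ is a lax symmetric monoidal functor from $\SH(S)$ to presheaves of filtered spectra on $\sF$, with a monoidal transformation $L_\bullet(f,\E)\to\Gamma(X,\E_X)$. Let $\cL_\bullet(\E)$ be the sheaf associated with $V\mapsto L_\bullet(f_V,\E)$, where $f_V$ is the restriction of $f$ over $V\subset B$. It is contravariant in $f$.

Let $\E$ be admissible and put $G=\tau_{\ge n}\Phi(\E)$. For an open immersion $j:V\to B$, the map $j^*G_f\to G_{f_V}$ is invertible. Indeed, this holds for $\Phi(\E)$ by base change, and $j^*$ is $t$-exact. So $L_n(f_V,\E)=\map(j_!\omega_V,G_f)$ is already a sheaf. For a closed immersion $z:Z\to B$ we get
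\begin{equation}\label{eq:supports}
\Gamma_Z(B,\cL_n(\E))=G(f,z_*z^*\omega_B).
\end{equation}
In particular $\Gamma_x\cL_n(\E)\simeq\Gamma_x(G_f\{-d\})[-d]$, where $d$ is the relative dimension of $B$ at $x$. Since $\delta_S(x)-d=-\codim(x)$, Theorem~\ref{thm:t} shows that $\cL_\bullet(\E)$ is a Leray tower. \qed

\smallskip
We record the functoriality of \eqref{eq:supports}. Given $(h,g):f'\to f$ and $z':Z'=g^{-1}Z\to B'$, the pullback on sections with supports is $G$ applied to a morphism $(f',z'_*z'^*\omega_{B'})\to(f,z_*z^*\omega_B)$ of $\sG$. This morphism is obtained by taking cofibers from the one between the arrows $j'_!\omega_{B'-Z'}\to\omega_{B'}$ and $j_!\omega_{B-Z}\to\omega_B$.
\end{num}

\subsection{Passage to the limit}\label{subsec:limit}

\begin{num}\label{num:Kan}
Assume now that the residue fields of $S$ are perfect. Let $B\to S$ be regular and $f:X\to B$ smooth. Extend $L_\bullet$ by
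\[
L_\bullet(f,\E)=\varinjlim_{f\to f_0,\ f_0\in\sF}L_\bullet(f_0,\E).
\]
The category of such $f_0$ has finite products, so the colimit is sifted. It is therefore lax symmetric monoidal in $\E$. It maps monoidally to $\Gamma(X,\E_X)$ and is contravariant in $f$. As before, let $\cL_\bullet(\E)$ be the sheaf associated with $V\mapsto L_\bullet(f_V,\E)$. The next proposition completes case (U).
\end{num}

\begin{prop}
If $\E$ is admissible, then $\cL_\bullet(\E)\to F_\E$ is a Leray tower.
\end{prop}

\begin{proof}
Fix $x\in B$ of codimension $c$. Let $s$ be its image in $S$, and let $S_0$ be the reduced closure of $s$. Choose a regular system of parameters $t_1,\dots,t_c$ at $x$. If $s$ has codimension $1$, we take for $t_1$ a uniformizer at $s$; this is possible because the fiber $B_s$ is regular. Shrinking, we may assume that $B$ is affine, lies over an affine open subset of $S$, and that the $t_i$ define the reduced closure $Z$ of $x$.

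By Popescu's theorem \cite{Pop}, $B$ is a cofiltered limit of smooth affine $S$-schemes $B_\lambda$. We may assume that the $t_i$ come from the $B_\lambda$, and that $f$ is the limit of smooth morphisms $f_\lambda:X_\lambda\to B_\lambda$. The $f_\lambda$ are cofinal in the colimit of \ref{num:Kan}, and likewise over open subsets of $B$. Finite open covers descend to some $B_\lambda$, so $V\mapsto L_n(f_V,\E)$ is already a sheaf. Let $x_\lambda\in B_\lambda$ be the image of $x$, let $Z_\lambda\subset B_\lambda$ be the zero scheme of the $t_i$, and let $\cL^\lambda_\bullet\to F^\lambda$ be the Leray tower of \ref{num:smooth} for $f_\lambda$. Then
\begin{equation}\label{eq:colim}
\Gamma_x\cL_n(\E)=\varinjlim_{\lambda,\ V\ni x_\lambda}\Gamma_{Z_\lambda\cap V}(V,\cL_n^\lambda),
\end{equation}
and by continuity the same formula holds for $F_\E$.

The $t_i$ are linearly independent in $\mathfrak m_{x_\lambda}/\mathfrak m_{x_\lambda}^2$, since they are so in $\mathfrak m_x/\mathfrak m_x^2$. Thus $Z_\lambda$ is regular of codimension $c$ at $x_\lambda$. As $\kappa(s)$ is perfect, it is smooth over $S_0$ near $x_\lambda$. For small $V$, all points of $Z_\lambda\cap V$ have codimension at least $c$, so $\Gamma_{Z_\lambda\cap V}(V,F^\lambda/\cL_n^\lambda)<n-c$ by \eqref{eq:niveau}. Hence $\Gamma_x(F_\E/\cL_n(\E))<n-c$.

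It remains to prove that $\Gamma_x\cL_n(\E)\ge n-c$. Let $u$ be a class of degree $m<n-c$ in the term $(\lambda,V)$ of \eqref{eq:colim}. Let $W$ be the reduced closure of $x_\lambda$ in $V$, and consider the closed immersions
\[
W\xrightarrow{\ \iota\ }Z_\lambda\cap V\xrightarrow{\ z\ }V.
\]
Shrinking $V$, we may assume that $V$ has relative dimension $d$ over $S$, that $W$ and $Z_\lambda\cap V$ are smooth over $S_0$, and that $\iota$ has codimension $e$. Let $A\in\SH(V)$ be the value of $\tau_{\ge n}\Phi(\E)$ on $(f_\lambda)_V$. By \eqref{eq:supports}, $u$ is a map $z_*z^*\omega_V[m]\to A$.

By relative purity, $\iota^!z^*\omega_V$ is locally isomorphic to $\un\{d-e\}[d-e]$. So the restriction of $u$ along
\[
\epsilon:z_*\iota_*\iota^!z^*\omega_V\to z_*z^*\omega_V
\]
has a germ at $x_\lambda$ in $\pi_m$ of the spectrum $\Gamma_{x_\lambda}(A\{e-d\})[e-d]$. Since $A\ge n$ and $\delta_S(x_\lambda)=d-c-e$, this spectrum is $\ge n-c$. The germ is therefore zero. Shrinking $V$ to a smaller affine neighborhood, we get $u\circ\epsilon=0$.

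The scheme $Z\times_{B_\lambda}V$ is integral with generic point $x$, so it maps into $W$. The ideal of $W$ is finitely generated. Hence for $\mu$ large enough, the transition map $g:V_\mu=B_\mu\times_{B_\lambda}V\to V$ sends $Z_\mu\cap V_\mu$ into $W$. By the end of \ref{num:smooth}, the image of $u$ in the term $(\mu,V_\mu)$ depends only on the composite of $u$ with a map
\[
g_!z_{\mu*}z_\mu^*\omega_{V_\mu}\to z_*z^*\omega_V,
\]
where $z_\mu$ is the inclusion of $Z_\mu\cap V_\mu$. The source is supported on $W$, so this map factors through $\epsilon$. Thus the image of $u$ is zero.
\end{proof}

\subsection{The rational case}\label{subsec:rational}

\begin{num}\label{num:duality}
Let $B$ be excellent and regular, with $\delta=-\codim$. Let $\sK$ be the category of compact objects of $\SH(B)_\QQ$, and put $D=\uHom(-,\un_B)$. The following facts are properties (II)--(IV) of $\SH_\QQ$ in the introduction of \cite{DFJK}, and \cite[Theorem 3.2.1]{EK}.
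\begin{itemize}
\item[(a)] If $z$ is a closed immersion of regular schemes with normal bundle $N$, then $z^!\un$ is the Thom spectrum of $-N$.
\item[(b)] The six operations preserve compact objects on $B$-schemes of finite type, and the biduality map $K\to DDK$ is invertible for $K\in\sK$.
\item[(c)] Over a field, compact objects are dualizable.
\end{itemize}
Truncation is additive, so it preserves rational objects. The connective part of $\SH(B)_\QQ$ is generated by the rationalizations of the generators of \ref{num:niveau}, which lie in $\sK$.

Over a field we use the function $\delta=0$. The generators are then stable under tensor products and under extension of the field, so the same holds for connective objects. For $x\in B$, write $x^*$ for the pullback to $\kappa(x)$.
\end{num}

\begin{lm}\label{lm:dual}
For $K\in\sK$, the object $DK$ is connective if and only if $(x^*K)^\vee$ is connective for every $x\in B$.
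\end{lm}

\begin{proof}
Let $z$ be the inclusion of the reduced closure of $x$, let $c=\codim(x)$, and let $x^!A$ be the restriction of $z^!A$ to $\kappa(x)$. Points over $B$ lying above $x$ are the same as points $y$ over $\kappa(x)$, and $\Gamma_yA=\Gamma_y(x^!A)$. To see the latter, realize $y$ in an affine space and use continuity. By Theorem~\ref{thm:t}, $A\ge0$ if and only if $x^!A\ge-\codim(x)$ for all $x$.

By (c) and continuity, $z^*K$ is dualizable on a dense open subset of $\bar x$, which we may take to be regular. Since $z^!DK=\uHom(z^*K,z^!\un)$, property (a) gives
\[
x^!DK\simeq(x^*K)^\vee\{-c\}[-c].
\]
The lemma follows.
\end{proof}

\begin{num}
\textit{Proof of Theorem~\ref{thm:main} in case \textup{(Q)}}.--
By (b), the functor $A\mapsto\map(D(-),A)$ is an equivalence
\[
\SH(B)_\QQ\simeq\Fun^{\mathrm{ex}}(\sK,\Sp)=\mathrm{Ind}(\sK^\op).
\]
Denote by $\otimes^!$ the symmetric monoidal structure of the right hand side, given by Day convolution. It preserves colimits in each variable, its unit is $\un_B$, and
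\[
DK\otimes^!DK'=D(K\otimes K').
\]
The criterion of Lemma~\ref{lm:dual} holds for $\un_B$ and is stable under $\otimes$. The connective part is generated by compact objects, and each of these has the form $DK$. So (W) applies to $\otimes^!$.

For $\E\in\SH(X)_\QQ$, define $\psi_\E\in\Fun^{\mathrm{ex}}(\sK,\Sp)$ by
\[
\psi_\E(K)=\Gamma(X,\E\otimes f^*K).
\]
This expression is lax symmetric monoidal in the pair $(\E,K)$, so $\E\mapsto\psi_\E$ is lax symmetric monoidal for $\otimes^!$. For an open immersion $j:V\to B$, the object $j_*\un_V$ is a commutative algebra in $\sK$, functorially in $V$. Hence
\[
\cL_\bullet(\E)(V)=(\tau_{\ge\bullet}\psi_\E)(j_*\un_V)
\]
is lax symmetric monoidal in $\E$. It maps monoidally to $\Gamma(X,\E\otimes f^*j_*\un_V)$, and from there to $\Gamma(X_V,\E)$. Since $Dj_*\un_V=j_!\un_V$, evaluation at $j_*\un_V$ corresponds to $\Gamma(V,-)$. So $\cL_\bullet(\E)$ is a sheaf.

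As $f$ is smooth, $f^*DC=\uHom(f^*C,\un_X)$ for $C\in\sK$. The natural map
\[
\E\otimes\uHom(f^*C,\un_X)\to\uHom(f^*C,\E)
\]
is invertible for dualizable $\E$, and both sides preserve colimits in $\E$. So it is invertible for admissible $\E$. In that case $\psi_\E(DC)=\map(C,f_*\E)$, which says that $\psi_\E$ corresponds to $f_*\E$. Therefore $\cL_\bullet(\E)(V)=\Gamma(V,\tau_{\ge\bullet}f_*\E)$, and this is a Leray tower by Theorem~\ref{thm:t}.

Finally, consider $(h,g):f'\to f$. The functor $g^*:\sK\to\sK'$ induces a symmetric monoidal functor $\mathrm{Ind}(\sK^\op)\to\mathrm{Ind}(\sK'^{\op})$, with right adjoint $\psi\mapsto\psi\circ g^*$. It preserves connective objects by Lemma~\ref{lm:dual}. So the pullback map $\psi_\E\to\psi_{h^*\E}\circ g^*$ lifts uniquely to a monoidal transformation $\tau_{\ge\bullet}\psi_\E\to(\tau_{\ge\bullet}\psi_{h^*\E})\circ g^*$. Evaluating at $\un_B$ gives the last assertion of the theorem. \qed
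\end{num}

\section{Applications}\label{sec:app}

Section~\ref{subsec:K} draws consequences for cohomology with supports and for $K$-theory. Section~\ref{subsec:sharp} compares our products with earlier ones and discusses the hypotheses.

\subsection{Supports and $K$-theory}\label{subsec:K}

\begin{prop}\label{prop:supports}
In either situation of \ref{num:setting}, let $\E\otimes\E'\to\E''$ be a pairing between admissible objects. Let $Z,Z'\subset B$ be closed subsets of codimension at least $p$ and $p'$. Then the product of a class in $H^*_{f^{-1}Z}(X,\E_X)$ and a class in $H^*_{f^{-1}Z'}(X,\E'_X)$ lies in the image of
\[
H^*_{f^{-1}T}(X,\E''_X)\to H^*_{f^{-1}(Z\cap Z')}(X,\E''_X)
\]
for some closed $T\subset Z\cap Z'$ of codimension at least $p+p'$ in $B$.
\end{prop}

\begin{proof}
By \eqref{eq:niveau}, $\Gamma_Z(B,F_\E/\cL_n(\E))<n-p$. So a class in $\pi_m\Gamma_Z(B,F_\E)$ lifts to $\cL_{m+p}(\E)$, with the same support. Lift the second class, of degree $m'$, in the same way. The product of the lifts lies in
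\[
\pi_{m+m'}\Gamma_{Z\cap Z'}\big(B,\cL_{m+m'+p+p'}(\E'')\big).
\]
In the niveau filtration of this spectrum, the points of codimension less than $p+p'$ contribute spectra that are $\ge m+m'+1$. So the product comes from a closed subset $T$ as required.
\end{proof}

\begin{cor}\label{cor:K}
Let $B$ be an unramified regular scheme. Then Quillen's coniveau spectral sequence for $K_*(B)$ is, from $E_2$ on, a spectral sequence of graded commutative differential algebras, and
\[
N^pK_m(B)\cdot N^qK_n(B)\subset N^{p+q}K_{m+n}(B).
\]
In particular the cohomology groups of the Gersten complexes of $B$ form a bigraded ring. The same holds after tensoring with $\QQ$ for every excellent regular scheme.
\end{cor}

\begin{proof}
The $E_\infty$-ring $\KGL$ represents $K$-theory on regular schemes. By Theorem~\ref{thm:ss}, Quillen's spectral sequence is the homotopy Leray spectral sequence of the identity with coefficients in $\KGL$. Apply Corollary~\ref{cor:main} and Example~\ref{ex:adm}.
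\end{proof}

\begin{cor}\label{cor:Serre}
Let $(R,\mathfrak m,\kappa)$ be a regular local ring. Let $Z,Z'\subset\spec R$ be closed subsets with $Z\cap Z'=\{\mathfrak m\}$ and $\dim Z+\dim Z'<\dim R$. Then for all $m,n\ge0$ the product in $K$-theory with supports
\[
K_m^Z(R)\otimes K_n^{Z'}(R)\to K_{m+n}^{\mathfrak m}(R)=K_{m+n}(\kappa)
\]
takes values in the torsion subgroup. It is zero if $R$ contains a field or if $\operatorname{char}\kappa\notin\mathfrak m^2$.
\end{cor}

\begin{proof}
The codimensions of $Z$ and $Z'$ add up to more than $\dim R$, so the subset $T$ of Proposition~\ref{prop:supports} is empty. Case (U) gives the second assertion. For the first, completion changes neither the dimensions nor the target, so we may assume that $R$ is complete. Then $R$ is excellent and case (Q) applies.
\end{proof}

For $m=n=0$ this is the vanishing theorem of Serre \cite{Ser}, Roberts \cite{Rob} and Gillet--Soul\'e \cite{GS}.

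\subsection{Comparisons and counterexamples}\label{subsec:sharp}

\begin{rem}
Our products extend the cup product of sheaf cohomology. For admissible $\E$, all sections of $F_\E/\cL_n(\E)$ are $<n$. So $\cL_n(\E)$ and $F_\E$ have the same $n$-connective cover for the standard $t$-structure on Zariski sheaves. The coreflection used in (W) then gives a multiplicative map from the Zariski descent spectral sequence of $F_\E$ to the homotopy Leray spectral sequence. It is an isomorphism when the Gersten complexes are resolutions of the homotopy sheaves of $F_\E$.
\end{rem}

\begin{rem}\label{rem:ADN}
Let $B$ be a variety of dimension $d$. The products of \cite[\S4.2]{ADN} require $\delta\ge0$, and the best such choice is $\delta=d-\codim$. If $L_\bullet$ denotes the tower for $-\codim$, they are pairings $L_m\otimes L_n\to L_{m+n-d}$, and they give $N^p\cdot N^q\subset N^{p+q-d}$. The pairings of Theorem~\ref{thm:main} take values in $L_{m+n}$. The following examples show that this is impossible in the generality of \cite{ADN}.
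\end{rem}

\begin{ex}\label{ex:sharp}
\begin{enumerate}
\item Let $X$ be the blow-up of $\PP^1\times\PP^1$ at a rational point, over a field, and let $f:X\to\PP^1$ be the first projection. It is flat and projective. The exceptional curve $C$ lies in a fiber, so $[\mathcal O_C]\in N^1K_0(X)$. The square of this class has Euler characteristic $C\cdot C=-1$, whereas $N^2=0$. So the theorem fails for $f$, even rationally.
\item Let $X=B=S$ be the spectrum of a discrete valuation ring with closed point $i$, and let $\E=i_*\un$, or its rationalization. Then $0\neq1\in N^1$ and $N^2=0$. So the admissibility of $\E$ cannot be dropped.
\end{enumerate}
\end{ex}

\begin{rem}\label{rem:open}
We expect an integral version of the theorem over every regular base, in particular for $K$-theory, but we have not proved it for ramified $B$. Section~\ref{subsec:rational} uses rational coefficients only through properties (a)--(c) of \ref{num:duality}. The same proof therefore works with coefficients in any subring of $\QQ$ for which these three properties hold.
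\end{rem}

\end{document}
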